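\documentclass[preprint,10pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rl}{R_{\mathrm{lin}}}

\begin{document}

\begin{frontmatter}

\title{Finite sample FDR control with arbitrary data dependent weights and sharp multiscale estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamic adaptive tests of Heesen and Janssen control the false discovery rate (FDR) if their weights depend only on the upper tail of the $p$-values and if separate regions are used for estimation and rejection. We remove each of these restrictions. First, an exact FDR formula shows that arbitrary data dependent weights are allowed, provided that each weight is evaluated after one $p$-value has been moved into its window. A converse theorem shows that the underlying construction is complete in a leave-one-out model. Second, we give an explicit step up test without tuning parameters and without an estimation region. It controls the FDR for every sample size and rejects everything that the Benjamini--Hochberg test rejects. Its estimator adapts to the location, width and shape of the minimum of the $p$-value density. The resulting rates and their constants cannot be improved by any FDR controlling test which has root-$n$ accuracy in the Dirac--uniform case.
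\end{abstract}

\end{frontmatter}

\section{Introduction}

The false discovery rate (FDR) of \citet{BH95} is the usual error criterion when a large number $n$ of null hypotheses is tested. For independent $p$-values their linear step up test (BH test) has FDR $\alpha n_0/n$, where $n_0$ is the number of true null hypotheses. Adaptive tests recover the unused part of the level by replacing $n$ with an estimator of $n_0$. The standard example is the generalized Storey estimator
\begin{equation}\label{storey}
\hat n_0(I)=\frac{\#\{i:p_i\in I\}+1}{|I|}
\end{equation}
for a window $I\subset(0,1]$, see \citet{STS04} for $I=(\lambda,1]$ and \citet{HJ16} for general intervals. A good window contains few $p$-values of false null hypotheses. Its position is unknown, and a search for it biases the estimator downwards.

The general finite sample results for plug-in tests need one of two assumptions. Either the estimator is monotone in the $p$-values \citep{BKY06,Sarkar08,BR09,DM23}, or it ignores the positions of the $p$-values below a cap which the rejection threshold must not exceed. In the second setting \citet{HJ16} proved FDR control for weighted sums of the estimators (\ref{storey}) in which the weight of a window depends only on the data to its right. \citet{MLJ19} and \citet{Gao23} treated stopping rules which move from left to right. The closest work is that of \citet{GR26}, who minimize over all windows of a prescribed minimal length and multiply by a simulated constant. Their interval version uses a fixed or data driven cap, and it has asymptotically optimal power among plug-in tests for regular alternatives and sufficiently small $\alpha$. \citet{IWR26} improved many adaptive tests slightly by means of compound e-values.

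All these tests may reject less than the BH test. Uniform improvements of the BH test were given by \citet{SG17}, who replace $n$ by $n-1$, and by \citet{Goeman26}, who uses e-closure. Both hold under positive dependence, and neither is based on a consistent estimator of the null proportion.

This paper has two main results. The first removes all conditions on the weights of \citet{HJ16}. Any rule which uses the $p$-values above the cap to guess one true null hypothesis generates an estimator. Apart from an explicit loss caused by the cap, the FDR is $\alpha$ times the probability that the guess is right. The backward and the forward constructions above are special cases.

The second removes the cap. We construct a plug-in test whose estimator is not monotone and which nevertheless controls the FDR for all $n$ and $\alpha$. The test contains the BH test on every sample. As soon as the BH test rejects anything, it uses an estimator which is consistent for the identifiable null proportion under every distribution. An unknown window of small length $b$ on which the density equals $\pi$ costs
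\[
\sqrt{3\pi\log(1/b)/(nb)}
\]
on the scale of the null proportion, and the factor $3$ drops to $1$ for windows ending at $1$. We show that both factors are optimal, and we obtain the exact adaptive constant for a minimum of any order.

Section \ref{sec:prel} fixes the models. Section \ref{sec:fdr} contains two general FDR results. They are applied to arbitrary weights in Section \ref{sec:dyn} and to the multiscale estimator in Section \ref{sec:multi}. Lower bounds follow in Section \ref{sec:lower} and the converse theorem in Section \ref{sec:conv}. All proofs are collected in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

Let $p=(p_1,\ldots,p_n)$ be the $p$-values. Put $H_i=0$ if the $i$-th null hypothesis is true and $H_i=1$ otherwise, and let $N_0=\sum_i(1-H_i)$. In the {\bf Basic Independence (BI) Model} of \citet{HJ16},
\[
p_i=(1-H_i)U_i+H_i\xi_i,
\]
where $(H_i,\xi_i)_{i\le n}$ has an arbitrary distribution and the $U_i$ are i.i.d.\ uniform on $(0,1)$ and independent of it. In the larger {\bf Leave-one-out Independence (LI) Model} we only require that, given $H_i=0$, the variable $p_i$ is uniform and independent of $(p_j)_{j\ne i}$. The two models agree when the $H_i$ are deterministic.

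Write $p^{i,u}$ for $p$ with the $i$-th coordinate replaced by $u$, and put $p^{(i)}=p^{i,0}$ and $p\vee t=(p_i\vee t)_{i\le n}$. In the LI Model every measurable $\phi\ge0$ satisfies
\begin{equation}\label{loo}
E\big((1-H_i)\phi(p)\big)=E\Big((1-H_i)\int_0^1\phi(p^{i,u})\,du\Big).
\end{equation}
Let $R(I)$ and $V(I)$ be the numbers of all $p$-values and of true $p$-values in a set $I$. We abbreviate $R(t)=R([0,t])=n\hat F_n(t)$ and $V(t)=V([0,t])$.

A multiple test is a measurable map $p\mapsto\mathcal R(p)\subset\{1,\ldots,n\}$. If it makes $R$ rejections of which $V$ are false, then $FDR=E(V/(R\vee1))$. The level $0<\alpha<1$ is fixed. The step up (SU) test with critical values $\hat\alpha_{1:n}\le\dots\le\hat\alpha_{n:n}$ rejects the $R=\max\{j:p_{j:n}\le\hat\alpha_{j:n}\}$ smallest $p$-values, where $\max\emptyset=0$. The step down (SD) test stops before the first $j$ with $p_{j:n}>\hat\alpha_{j:n}$.

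The \emph{linear SU test with denominator $x$} has critical values $j\alpha/x$. It rejects exactly the $p$-values which are at most
\begin{equation}\label{tau}
\tau(x)=\max\{t\in[0,1]:xt\le\alpha(R(t)\vee1)\},
\end{equation}
and we write $\Rl(x)$ for their number. The BH test is the case $x=n$. The \emph{capped} tests of \citet{HJ16} use a fixed $0<\lambda<1$ and
\begin{equation}\label{cap}
\hat\alpha_{j:n}=\frac{j\alpha}{\hat n_0}\wedge\lambda,\qquad
\hat n_0=\hat n_0\big((\hat F_n(t))_{t\ge\lambda}\big)\in(0,\infty].
\end{equation}

\section{FDR control of adaptive SU tests}\label{sec:fdr}

A \emph{selection rule} is a measurable map $w:[0,1]^n\to[0,1]^n$ with $\sum_iw_i\le1$. We read $w_i(p)$ as the probability of guessing that the $i$-th null hypothesis is true. The probability of a correct guess is
\[
P_w=E\Big(\sum_{i=1}^n(1-H_i)w_i(p)\Big)\le1.
\]
Call $w$ a \emph{$\lambda$-rule} if $w(p)=w(p\vee\lambda)$ and if a permutation of the $p$-values permutes the $w_i$ in the same way. A $\lambda$-rule generates the estimator
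\begin{equation}\label{gen}
\frac1{\hat n_0}=\int_0^1w_i(p^{i,u})\,du,\qquad\text{where $i$ is any index with }p_i\le\lambda.
\end{equation}
The integral does not depend on the choice of $i$, and $\hat n_0$ has the form required in (\ref{cap}). If there is no such index, nothing is rejected and we put $\hat n_0=n$.

\begin{theorem}\label{thm:sel}
Consider the LI Model and the estimator (\ref{gen}) of an arbitrary $\lambda$-rule $w$. Then $E(V(\lambda)/\hat n_0)=\lambda P_w$, and the SU test (\ref{cap}) satisfies
\begin{equation}\label{exact}
FDR=\alpha P_w-E\Big(V(\lambda)\Big(\frac{\alpha}{\lambda\hat n_0}-\frac1{R(\lambda)\vee1}\Big)_+\Big)\le\alpha.
\end{equation}
The SD test with the same critical values has $FDR\le\alpha P_w$.
\end{theorem}

The subtracted term vanishes unless all $p$-values in $[0,\lambda]$ are rejected. The proof extends the FDR formula of \citet{HJ16} to the LI Model. The new point is that every rule satisfies their condition $E(V(\lambda)/\hat n_0)\le\lambda$. The variables $n\int w_i(p^{i,u})\,du$ are compound e-values in the sense used by \citet{IWR26}, and integrating out one coordinate is also the basis of the conditional calibration of \citet{FL22}.

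The next inequality needs neither a cap nor monotonicity. Put
\[
X(t)=V(t)/t,\qquad \overline X(a)=\sup_{a\le t\le1}X(t),\qquad \underline X(a)=\inf_{a\le t\le1}X(t).
\]

\begin{theorem}\label{thm:nocap}
Consider the BI Model with fixed $N_0=m$. For $K$ in a finite set let $0<a_K<1$, and let $\hat n_K\in(0,\infty]$ be a measurable function of $p\vee a_K$. For all $0<y\le\nu$ and $z\ge0$, the linear SU test with denominator $\min\{\nu,\min_K\hat n_K\}$ satisfies
\begin{equation}\label{nocap}
\frac y\alpha\,FDR\le m+z+\sum_KE(A_K+B_K),
\end{equation}
where
\[
A_K=X(a_K)\Big(\frac y{\hat n_K}-1\Big)_+,\qquad
B_K=\Big(\frac{y\,\overline X(a_K)}{\hat n_K}-\underline X(a_K)-z\Big)_+.
\]
\end{theorem}

The term $A_K$ pays for taking a minimum. The term $B_K$ pays for the event that the threshold passes $a_K$, so that the same $p$-values are used for estimation and then rejected.

\section{Dynamic approach}\label{sec:dyn}

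Let $I_1,\ldots,I_k\subset(\lambda,1]$ be intervals of positive length, which may overlap. Let $\beta_1,\ldots,\beta_k\ge0$ be \emph{arbitrary} measurable functions of $(\hat F_n(t))_{t\ge\lambda}$ with $\sum_j\beta_j\le1$. For any $i$ with $p_i\le\lambda$ put
\[
\beta_j^+=\frac1{|I_j|}\int_{I_j}\beta_j(p^{i,u})\,du.
\]
This is the average weight of $I_j$ after one small $p$-value has been moved into it.

\begin{corollary}\label{cor:weights}
In the LI Model, the SU and SD tests (\ref{cap}) with
\begin{equation}\label{harm}
\frac1{\hat n_0}=\sum_{j=1}^k\frac{\beta_j^+}{\hat n_0(I_j)}
\end{equation}
satisfy
$\displaystyle FDR\le\alpha\,E\Big(\sum_{j=1}^k\beta_j\frac{V(I_j)}{R(I_j)\vee1}\Big)\le\alpha$.
\end{corollary}

\begin{remark}\label{rem:special}
(a) \citet{HJ16} assume that $\sum_j\beta_j=1$ and that $\beta_j$ depends only on $\hat F_n(t)$, $t\ge\sup I_j$. Then $\beta_j^+=\beta_j$, and (\ref{harm}) is the weighted harmonic mean of the generalized Storey estimators. They use the arithmetic mean, so the present test always rejects at least as much.

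(b) Let $\hat\lambda\in[\lambda,1)$ be a stopping time for $\sigma(R(s):\lambda\le s\le t)$, $t\ge\lambda$. The estimator $\hat n_0((\hat\lambda,1])$ of \citet{MLJ19} is generated by a $\lambda$-rule, see Section \ref{sec:proofs}.

(c) For disjoint windows of equal length take $\beta_j$ proportional to $e^{-\eta R(I_j)}$, where $\eta>0$. Then $\beta_j^+=e^{-\eta}\beta_j/(1-(1-e^{-\eta})\beta_j)$. These weights prefer sparse windows wherever they lie, and they are neither backward nor forward measurable. One may even put all weight on the sparsest window. If no false $p$-value falls in the windows, then $P_w=1$ up to the probability of selecting an empty window. Thus the search needs no normalizing constant.
\end{remark}

\section{Multiscale approach}\label{sec:multi}

For $k\ge1$ put $d_k=\lceil\sqrt k\rceil$. The \emph{cells} of level $k$ are the intervals $((j-1)2^{-k},j2^{-k}]$, $1\le j\le2^k$, and a \emph{block} consists of $d_k$ consecutive cells. Take a block and a non-zero function which vanishes outside it and has a constant value from $\{0,\ldots,d_k\}$ on each of its cells. Normalizing this function to integral one gives a \emph{kernel} $K$, which carries its level and its block as labels. Define
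\[
a_K=\inf\{t:K(t)>0\},\qquad h_K=\Big(\int K^2\Big)^{-1},\qquad \hat m_K=\sum_{i=1}^nK(p_i),
\]
\[
\ell_K=\frac{\kappa_K}2\,k\log2+d_k\log(d_k+1)+3\log k+8,
\]
where $\kappa_K=1$ if the block ends at $1$ and $\kappa_K=3$ otherwise. Let $\mathcal K_n$ be the set of kernels with
\begin{equation}\label{adm}
2^k\le n,\qquad h_K\le a_K,\qquad \ell_K/a_K\le\sqrt n/4.
\end{equation}
It has at most $n^{1+o(1)}$ elements. Call $K\in\mathcal K_n$ \emph{significant} if
\begin{equation}\label{sig}
\hat m_K\le n-\sqrt n-\sqrt{2n(\ell_K+2\log n)/h_K}.
\end{equation}
For significant $K$ put
\begin{equation}\label{nK}
\hat n_K=\hat m_K+\sqrt{\frac{2\hat m_K\ell_K}{h_K}}+\frac{2\ell_K}{h_K}+6\sqrt{\frac{n\ell_K}{a_K}}+\sqrt n,
\end{equation}
and put $\hat n_K=\infty$ otherwise. From now on we use the estimators
\begin{equation}\label{est}
\hat n_0=\min\Big\{n+1,\min_{K\in\mathcal K_n}\hat n_K\Big\},\qquad
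\hat n_0^*=\begin{cases}\hat n_0\wedge n&\text{if }\Rl(n)\ge1,\\ n&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:multi}
Consider the BI Model. For all $n$ and $\alpha$, the linear SU tests with denominators $\hat n_0$ and $\hat n_0^*$ have $FDR\le\alpha$. The second test rejects, on every sample, all hypotheses rejected by the BH test.
\end{theorem}

The case distinction in $\hat n_0^*$ is taken from \citet{SG17}, and it cannot be avoided. Under the global null hypothesis the FDR is $P(R\ge1)$, which already equals $\alpha$ for the BH test. Hence a level $\alpha$ test containing the BH test rejects nothing almost everywhere on $\{\Rl(n)=0\}$. The estimator $\hat n_0$ needs no such distinction, and its critical values are at least $n/(n+1)$ times those of the BH test.

To describe the power, let the $p$-values be i.i.d.\ with distribution $F$, and let $\Lambda$ be Lebesgue measure on $(0,1]$. The largest null proportion compatible with $F$ is
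\[
\bar\pi(F)=\max\{\pi:F\ge\pi\Lambda\},
\]
cf.\ \citet{GW04}. It is the essential infimum of the density if there is one. Small dips of the density are described as follows. Fix a continuous $\psi:[0,1]\to[0,1]$ with $\int\psi>0$, and numbers $0<\pi<1$, $0<\gamma<1$ and $c>0$. Let $b_n,\epsilon_n>0$ satisfy
\begin{equation}\label{dip}
b_n=n^{-\gamma+o(1)},\qquad n\pi b_n\epsilon_n^2\int\psi^2\sim c\log(1/b_n).
\end{equation}
For $J=(x,x+b_n]$ put $\psi_J(t)=\psi((t-x)/b_n)$ on $J$ and $\psi_J=0$ elsewhere.

\begin{theorem}\label{thm:upper}
(a) For every $F$ we have $\hat n_0/n\to\bar\pi(F)$ in probability.

(b) If $F\le\pi\Lambda$ on some non-degenerate subinterval of $(0,1]$, then $E(\hat n_0/n-\pi)_+=O(n^{-1/2})$.

(c) Assume (\ref{dip}). Let $J_n=(x_n,x_n+b_n]\subset(0,1]$ with $\liminf x_n>0$. Put $\kappa=1$ if all $J_n$ end at $1$, and $\kappa=3$ otherwise. If $F=F_n$ has on $J_n$ a density bounded by $\pi_n(1-\epsilon_n\psi_{J_n})$, where $\pi_n\to\pi$, then
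\begin{equation}\label{upper}
\frac{\hat n_0}n\le\pi_n-\pi\epsilon_n\frac{\int\psi^2}{\int\psi}\Big(1-\sqrt{\frac\kappa c}\Big)+o_P(\epsilon_n).
\end{equation}
\end{theorem}

Nothing is assumed about $F_n$ outside $J_n$, and $J_n$ may lie inside the rejection region. The choice $\psi=1$ gives the cost stated in the introduction. The upper bounds carry over to $\hat n_0^*$ on the event $\{\Rl(n)\ge1\}$. For fixed $F$ its probability tends to one if $F([0,t])>t/\alpha$ for some $t>0$.

\begin{remark}
Scale dependent penalties go back to \citet{DS01}, and confidence bounds for the null proportion to \citet{GW04} and \citet{MR06}. The lower order constants in (\ref{adm})--(\ref{nK}) are chosen for a short proof. For $n$ up to a few thousand $\mathcal K_n$ is empty, and the tests of Section \ref{sec:dyn} are then preferable. Unlike \citet{GR26} and \citet{Goeman26}, we do not treat conservative, conformal or positively dependent true $p$-values.
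\end{remark}

\section{Lower bounds}\label{sec:lower}

The following bounds apply to all multiple tests, whether or not they use an estimator. Let $\alpha<\pi<1$ and consider the Dirac--uniform mixture $F_0=(1-\pi)\delta_0+\pi\Lambda$. The oracle test with denominator $n\pi$ asymptotically rejects the fraction $r=(1-\pi)/(1-\alpha)$ of the hypotheses. For a sequence of tests define the shortfall
\[
\rho_n=E_{F_0}(r-R/n)_+.
\]
Let $F_J$ be the probability measure proportional to $(1-\epsilon_n\psi_J)F_0$.

\begin{theorem}\label{thm:lower}
Assume (\ref{dip}) and $\alpha<\pi$. Consider any sequence of multiple tests with $FDR\le\alpha$ in the BI Model, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\rho_n=O(n^{-1/2})$ and $c<3$;
\item[(ii)] $\rho_n=O(n^{-1/2})$ and $c<1$;
\item[(iii)] $\rho_n=o(\epsilon_n)$ and $c<2$.
\end{itemize}
Then for every $\delta>0$ there are intervals $J_n$ of length $b_n$ such that
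\begin{equation}\label{lower}
P_{F_{J_n}}\big(R<\Rl(n\pi(1-\delta\epsilon_n))\big)\to1.
\end{equation}
We can take $J_n\subset[1/4,3/4]$ in (i) and (iii), and $J_n=(1-b_n,1]$ in (ii). Both tests of Theorem \ref{thm:multi} have $\rho_n=O(n^{-1/2})$.
\end{theorem}

The distribution $F_{J_n}$ satisfies the assumption of Theorem \ref{thm:upper}(c) with $\pi_n=\pi+o(\epsilon_n)$. So for $c>\kappa$ the multiscale tests gain a fixed fraction of the dip, whereas for $c<\kappa$ no test with root-$n$ shortfall gains any fraction. This holds for every shape $\psi$. Case (iii) shows that the order of $\epsilon_n$ cannot be improved for interior dips even if root-$n$ shortfall is given up.

\begin{corollary}\label{cor:rate}
Fix $s,L>0$. Consider sequences $F_n$ with $\bar\pi_n=\bar\pi(F_n)\to\pi\in(0,1)$ which have a density
\[
f_n(t)\le\bar\pi_n+L|t-t_n|^s
\]
within a fixed distance of a point $t_n$. In the interior case $t_n$ stays in a compact subset of $(0,1)$ and we put $\theta=3/4$. In the boundary case $t_n=1$ and we put $\theta=1/2$. Let
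\[
\eta_n=\Big(\frac{\log n}n\Big)^{s/(2s+1)},\qquad
C=L^{1/(2s+1)}\Big(\frac{\theta\pi(s+1)}{s^2}\Big)^{s/(2s+1)}.
\]
(a) For every such sequence, $\hat n_0/n\le\bar\pi_n+(C+o_P(1))\eta_n$.

(b) Let $\alpha<\pi$ and $0\le C'<C$. For any tests with $FDR\le\alpha$ in the BI Model and $\rho_n=O(n^{-1/2})$ there is, in each of the two cases, such a sequence $F_n$ with $P_{F_n}\big(R<\Rl(n(\bar\pi_n+C'\eta_n))\big)\to1$.
\end{corollary}

The boundary case covers decreasing densities. There the logarithm is a price for adaptation of the type found by \citet{Lepski90} and \citet{BL96}, whose change of measure idea we use. For testing the null proportion at a known location and a fixed significance level, \citet{Armstrong15} obtained an iterated logarithm. The larger price here arises because the FDR and the shortfall are expectations.

\section{Converse theorem}\label{sec:conv}

In the LI Model, selection rules account for all FDR control.

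\begin{theorem}\label{thm:conv}
Let $\mathcal P$ be the set of distributions of the LI Model under which $p$ has a Lebesgue density. For an arbitrary multiple test the following are equivalent.
\begin{itemize}
\item[(i)] $FDR\le\alpha$ throughout $\mathcal P$.
\item[(ii)] There is a selection rule $w$ with $FDR=\alpha P_w$ throughout $\mathcal P$.
\end{itemize}
An SU test of the form (\ref{cap}) satisfies (i) if and only if it coincides Lebesgue almost everywhere with the test generated by a $\lambda$-rule.
\end{theorem}

The proof is a separation argument in the manner of \citet{Strassen65}. The e-closure principle of \citet{Xu25} characterizes FDR control in general models by $2^n$ e-values. Here $n$ functions with a single pointwise constraint suffice.

\begin{remark}\label{rem:mabh}
The converse is false in the BI Model. Let $n=2$ and $\alpha\le1/2$. The test of \citet{SG17} controls the FDR in the BI Model, and it rejects both hypotheses if $p_{1:2}\le\alpha/2$ and $p_{2:2}\le2\alpha$. If $H_1=0$, $H_2=1$ and $p_2$ is uniform on $[0,\alpha/2]$, its FDR is $\alpha$. Thus (ii) would force $w_1=1$ almost everywhere on $\{p_2\le\alpha/2\}$. By symmetry $w_2=1$ almost everywhere on $\{p_1\le\alpha/2\}$, which contradicts $w_1+w_2\le1$. In particular, Theorem \ref{thm:multi} is claimed for the BI Model only.
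\end{remark}

\section{Proofs}\label{sec:proofs}

{\sc Proof of Theorem \ref{thm:sel}.}
For any multiple test, (\ref{loo}) gives
\begin{equation}\label{g}
FDR=\alpha E\Big(\sum_i(1-H_i)g_i\Big),\qquad
g_i(p)=\frac1\alpha\int_0^1\frac{1\{i\in\mathcal R(p^{i,u})\}}{|\mathcal R(p^{i,u})|\vee1}\,du.
\end{equation}
Consider the SU test (\ref{cap}), for the moment with any estimator. Its critical values are the same at all $p^{i,u}$ with $u\le\lambda$, and $i$ is not rejected if $u>\lambda$. Let $j\ge1$ be the number of rejections at $p^{(i)}$. For $u\le\lambda$ there are at most $j$ rejections at $p^{i,u}$, and for $u\le\hat\alpha_{j:n}$ there are exactly $j$. Hence $i$ is rejected if and only if $u\le\hat\alpha_{j:n}$. With all quantities evaluated at $p^{(i)}$ we obtain
\begin{equation}\label{gcap}
\alpha g_i=\frac{\hat\alpha_{j:n}}j=\min\Big\{\frac\alpha{\hat n_0},\frac\lambda{R(\lambda)}\Big\}.
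\end{equation}
The second equality holds because $j\le R(\lambda)$, with $j=R(\lambda)$ if $\alpha/\hat n_0\ge\lambda/R(\lambda)$.

If $\phi\ge0$ is a function of $p\vee\lambda$, then (\ref{loo}) yields
\[
E(V(\lambda)\phi(p))=\lambda E\Big(\sum_i(1-H_i)\phi(p^{(i)})\Big).
\]
Applied to (\ref{gcap}), this gives
\[
FDR=E\Big(V(\lambda)\min\Big\{\frac\alpha{\lambda\hat n_0},\frac1{R(\lambda)\vee1}\Big\}\Big).
\]
For the estimator (\ref{gen}) we apply it to $\phi=1/\hat n_0$ and use (\ref{loo}) once more:
\[
E\Big(\frac{V(\lambda)}{\hat n_0}\Big)=\lambda E\Big(\sum_i(1-H_i)\int_0^1w_i(p^{i,u})\,du\Big)=\lambda P_w.
\]
The last two displays prove (\ref{exact}). If the SD test rejects $i$, then setting $p_i$ to zero changes neither the critical values nor the number of rejections. Thus $g_i\le1/\hat n_0(p^{(i)})$, and $FDR\le\alpha P_w$ follows. \hfill$\square$

\bigskip
{\sc Proof of Theorem \ref{thm:nocap}.}
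Let $\hat n$ be the denominator of the test and $\tau=\tau(\hat n)$. By (\ref{tau}),
\[
V/(R\vee1)\le\alpha X(\tau)/\hat n.
\]
With $\tau(\infty)=0$ define
\[
\sigma=\max\big\{\tau(\nu),\ \max_K(\tau(\hat n_K)\wedge a_K)\big\}.
\]
Then $0<\sigma\le\tau$, and the event $\{\sigma\ge t\}$ depends on $p\vee t$ only. For $t\ge p_i$ we therefore have $\sigma(p)\ge t$ if and only if $\sigma(p^{(i)})\ge t$. Hence $p_i\le\sigma(p)$ is equivalent to $p_i\le\sigma(p^{(i)})$, and then $\sigma(p)=\sigma(p^{(i)})$. For $0<a\le1$ and any function $\phi\ge0$ of $p\vee a$, (\ref{loo}) now gives
\begin{equation}\label{stop}
E(X(\sigma\wedge a)\phi)=E\Big(\sum_i(1-H_i)\phi(p^{(i)})\Big)=E(X(a)\phi).
\end{equation}
In particular $E(X(\sigma))=m$. We distinguish three cases.
\begin{itemize}
\item If $\hat n=\nu$, then $\tau=\sigma$ and $yX(\tau)/\hat n\le X(\sigma)$.
\item If $\hat n=\hat n_K$ and $\tau\le a_K$, then $\tau=\sigma=\sigma\wedge a_K$ and
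\[
yX(\tau)/\hat n\le X(\sigma)+X(\sigma\wedge a_K)(y/\hat n_K-1)_+.
\]
\item If $\hat n=\hat n_K$ and $\tau>a_K$, then $a_K\le\sigma\le\tau$ and
\[
yX(\tau)/\hat n\le y\overline X(a_K)/\hat n_K\le X(\sigma)+z+B_K.
\]
\end{itemize}
So in all cases
\[
\frac{yX(\tau)}{\hat n}\le X(\sigma)+z+\sum_K\Big(X(\sigma\wedge a_K)\Big(\frac y{\hat n_K}-1\Big)_++B_K\Big).
\]
Take expectations and use (\ref{stop}). \hfill$\square$

\bigskip
{\sc Proof of Corollary \ref{cor:weights} and Remark \ref{rem:special}(b).}
For the corollary apply Theorem \ref{thm:sel} to
\[
w_i=\sum_j\beta_j\frac{1\{p_i\in I_j\}}{R(I_j)\vee1}.
\]
Moving a $p$-value from $[0,\lambda]$ into $I_j$ raises $R(I_j)$ by one, so (\ref{gen}) becomes (\ref{harm}).

For the remark put $t_i=\hat\lambda(p^{(i)})$ and $w_i=1\{p_i>t_i\}/(R((t_i,1])\vee1)$, where the count refers to $p$. Suppose that $w_i,w_j>0$ and $t_i\le t_j$. Then $p_i,p_j>t_i$, so $p^{(i)}$ and $p^{(j)}$ have the same counting function on $[\lambda,t_i]$. The stopping property gives $t_i=t_j$. Hence all positive weights belong to one interval $(t,1]$, and $\sum_iw_i\le1$. For $p_i\le\lambda$ we have $t_i=\hat\lambda(p)$, and (\ref{gen}) equals $(1-\hat\lambda)/(R((\hat\lambda,1])+1)$. \hfill$\square$

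\bigskip
{\sc Proof of Theorem \ref{thm:multi}.}
Condition on $(H_i,\xi_i)_{i\le n}$ and let $N_0=m\ge1$. For $\nu\in\{n,n+1\}$ we will show:
\begin{equation}\label{claim}
\text{the denominator }\min\{\nu,\min_K\hat n_K\}\text{ gives }FDR\le\alpha\text{ if }m\le\nu-1.
\end{equation}
The choice $\nu=n+1$ settles $\hat n_0$. The test based on $\hat n_0^*$ agrees with the test for $\nu=n$ on $\{\Rl(n)\ge1\}$ and rejects nothing otherwise. So (\ref{claim}) covers $m\le n-1$, and for $m=n$ its FDR is $P(\Rl(n)\ge1)\le\alpha$. It contains the BH test since $\hat n_0^*\le n$.

(I) \emph{Summation over kernels.} A kernel of level $k$ is bounded by $2^k$, so $2^{-k}\le h_K\le1$. Also $8\le\ell_K\le16k$. Level $k$ has at most $2^k$ blocks, one of which ends at $1$, and each block carries at most $(d_k+1)^{d_k}$ kernels. Therefore
\begin{equation}\label{kraft}
\sum_K\sqrt{\ell_K/h_K}\;e^{-\ell_K}\le2\sum_{k\ge1}4\sqrt k\,k^{-3}e^{-8}<\frac1{200}.
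\end{equation}

(II) \emph{Deviation bounds.} Fix $K$, drop the index from $a,h,\ell,\hat m$, and write $\overline X=\overline X(a)$ and $\underline X=\underline X(a)$. For $v>0$ each of the inequalities
\begin{equation}\label{dev}
\hat m\ge m-\sqrt{\frac{2mv}h},\qquad
\underline X\ge m-\sqrt{\frac{2mv}a},\qquad
\overline X\le m+\sqrt{\frac{2mv}a}+\frac v{3a}
\end{equation}
fails with probability at most $e^{-v}$. To see this, note that a variable $Y\ge0$ satisfies $Ee^{-tY}\le\exp(-tEY+t^2EY^2/2)$ for $t\ge0$. For $Y=K(U_i)$ we have $EY=1$ and $EY^2=1/h$. The false $p$-values only increase $\hat m$, so Chernoff's bound gives the first claim. Next, $X(t)$ is a reverse martingale and $aX(a)$ is binomial with parameters $m$ and $a$. By Doob's inequality, the Chernoff bounds for $X(a)$ also hold for $\underline X$ and $\overline X$. The lower one follows as before, and the upper one is Bernstein's inequality.

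Let $W$ be the smallest $v\ge0$ for which (\ref{dev}) holds. Then $P(W>v)\le3e^{-v}$. Solving the first inequality of (\ref{dev}) for $\sqrt m$ gives $\sqrt m\le\sqrt{\hat m}+\sqrt{2v/h}$. So that inequality implies
\begin{equation}\label{inv}
m\le\hat m+\sqrt{2\hat mv/h}+2v/h.
\end{equation}

(III) \emph{The case $m\le n-\sqrt n$.} Apply Theorem \ref{thm:nocap} with $y=m+\sqrt n$ and $z=3\sqrt n/4$. Both $A_K$ and $B_K$ vanish unless $K$ is significant, which we now assume. We repeatedly use $\sqrt{2mx}\le m/2+x$.

Suppose that $W\le\ell$, and put $D=6\sqrt{n\ell/a}$. By (\ref{inv}), $\hat n_K\ge y+D$, so $A_K=0$. By (\ref{adm}) and (\ref{dev}),
\[
\underline X+z\ge\frac m2-\frac\ell a+z\ge\frac y2,\qquad
\overline X-\underline X\le2\sqrt{\frac{2m\ell}a}+\frac\ell{3a}\le\frac D2+z.
\]
Hence $\overline X\le(\underline X+z)(1+D/y)$, and $B_K=0$.

Suppose that $W>\ell$. Then $y-\hat n_K\le m-\hat m\le\sqrt{2nW/h}$ and $m\le2\hat m+2W/h$. Since $h\le a$,
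\[
\overline X\le\frac{3m}2+\frac{4W}{3a}\le3\hat m+\frac{6W}h\le\frac{3W}\ell\,\hat n_K.
\]
It follows that
\[
A_K\le\overline X\,\frac{(y-\hat n_K)_+}{\hat n_K}\le T:=\frac{3W}\ell\sqrt{\frac{2nW}h},
\]
\[
B_K\le T+\overline X-\underline X\le T+2\sqrt{\frac{2nW}h}+\frac W\ell\cdot\frac{\sqrt n}{12}.
\]
As $8\sqrt2+1/12<12$, we get $A_K+B_K\le12W^2\ell^{-3/2}\sqrt{n/h}$. Moreover
\[
E(W^21\{W>\ell\})\le3e^{-\ell}(\ell^2+2\ell+2)\le4\ell^2e^{-\ell},
\]
because $\ell\ge8$. Thus $E(A_K+B_K)\le48\sqrt n\sqrt{\ell/h}\,e^{-\ell}$. By (\ref{kraft}) the sum over $K$ is below $\sqrt n/4$. The right hand side of (\ref{nocap}) is therefore at most $y$.

(IV) \emph{The case $n-\sqrt n<m\le\nu-1$.} Apply Theorem \ref{thm:nocap} with $y=\nu$ and $z=0$. By (\ref{sig}) and (\ref{dev}), $K$ is significant with probability at most $e^{-\ell}n^{-2}$. In that event $A_K$ and $B_K$ are both bounded by
\[
\frac{\nu\overline X}{\hat n_K}\le\nu\cdot\frac ma\cdot\frac h{2\ell}\le\frac{\nu n}{16}.
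\]
By (\ref{kraft}) the sum in (\ref{nocap}) is below $1$, so its right hand side is at most $m+1\le\nu$. This proves (\ref{claim}). \hfill$\square$

\bigskip
{\sc Proof of Theorem \ref{thm:upper}.}
(b) Choose a cell $I$ inside the interval which is not adjacent to $0$. The uniform density $K$ on $I$ has $h_K=|I|\le a_K$, so it belongs to $\mathcal K_n$ for large $n$. The variable $\hat m_K/n$ has mean at most $\pi<1$ and variance $O(1/n)$. Thus $K$ is significant with probability $1-O(1/n)$, and then $\hat n_K\le\hat m_K+O(\sqrt n)$. Since always $\hat n_0\le n+1$, the claim follows. This argument only uses $F(I)\le\pi|I|$.

(a) Every relatively open subset of $(0,1]$ is a disjoint union of cells not adjacent to $0$. By outer regularity, for each $\pi>\bar\pi(F)$ there is such a cell with $F(I)<\pi|I|$. The argument for (b) gives the upper bound, which is trivial if $\bar\pi(F)=1$.

For the lower bound, realize the sample in the BI Model with i.i.d.\ $H_i$ and $P(H_i=0)=\bar\pi(F)$. For $\delta>0$, (\ref{dev}) and (\ref{inv}) give
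\[
P(\hat n_K<N_0-\delta n)\le\min\{e^{-\ell_K},e^{-\delta^2nh_K/2}\}.
\]
The sum over $K$ tends to zero by (\ref{kraft}) and dominated convergence. Finally, $N_0/n\to\bar\pi(F)$.

(c) Let $k$ be the largest integer with $2^kb_n\le d_k$. Then $2^kb_n>d_k/2$ and $k\log2\sim\log(1/b_n)$. The cells of level $k$ contained in $J_n$ lie in one block, which can be chosen to end at $1$ if $J_n$ does. Their number tends to infinity. On each of them let $\phi_n$ be $\lfloor d_k\psi_{J_n}\rfloor/d_k$, evaluated at the right endpoint, and put $\phi_n=0$ elsewhere. By continuity, $\int(\phi_n-\psi_{J_n})^2=o(b_n)$. With $q=\int\psi^2/\int\psi$, the kernel $K=\phi_n/\int\phi_n$ satisfies
\[
\int K\psi_{J_n}\to q,\qquad \frac1{h_K}\sim\frac{q}{b_n\int\psi},\qquad
\ell_K\le\Big(\frac\kappa2+o(1)\Big)\log\frac1{b_n},\qquad a_K\ge x_n.
\]
Hence $K\in\mathcal K_n$ for large $n$. The mean of $\hat m_K/n$ is at most $\pi_n-\pi q\epsilon_n+o(\epsilon_n)$, and its variance is $O(1/(nb_n))=o(\epsilon_n^2)$. As $\pi<1$ and $\log n/(nb_n)\to0$, the kernel is significant with probability tending to one. By (\ref{dip}),
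\[
\frac1n\sqrt{\frac{2\hat m_K\ell_K}{h_K}}\le(1+o_P(1))\sqrt{\frac{\kappa\pi\log(1/b_n)}{nh_K}}
=(1+o_P(1))\,\pi q\epsilon_n\sqrt{\frac\kappa c}.
\]
After division by $n$, the last three terms of (\ref{nK}) are $O(\epsilon_n^2)$, $O(\epsilon_n\sqrt{b_n})$ and $n^{-1/2}$. All of them are $o(\epsilon_n)$, and (\ref{upper}) follows. \hfill$\square$

\bigskip
{\sc Proof of Theorem \ref{thm:lower}.}
Write $b=b_n$ and $\epsilon=\epsilon_n$, and note that $n^{-1/2}=O(\epsilon\sqrt b)$.

(I) \emph{Linear SU tests.} Put $\Delta=\sup_t|\hat F_n(t)-F_0([0,t])|$. For every $x>\alpha$,
\begin{equation}\label{lin}
\frac{\Rl(nx)}n\ge\frac{1-\pi-\Delta}{1-\alpha\pi/x}.
\end{equation}
Indeed, if the numerator is positive, then $t=\alpha(1-\pi-\Delta)/(x-\alpha\pi)$ lies in $(0,1)$ and satisfies $\hat F_n(t)\ge1-\pi-\Delta+\pi t=xt/\alpha$. So $t\le\tau(nx)$, which gives (\ref{lin}).

The choice $x=\pi\vee(\hat n_0/n)$ shows that the first multiscale test has $(r-R/n)_+=O(\Delta+(\hat n_0/n-\pi)_+)$. Under $F_0$ we have $E\Delta=O(n^{-1/2})$ by the Dvoretzky--Kiefer--Wolfowitz inequality. Theorem \ref{thm:upper}(b) then gives $\rho_n=O(n^{-1/2})$. The same holds for $\hat n_0^*$, since $P_{F_0}(\Rl(n)=0)\le\pi^n$.

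Under $F_J$ we have $\Delta=O_P(n^{-1/2})+O(\epsilon b)=o_P(\epsilon)$, uniformly in $J$. With $\delta'=r\alpha\delta/2$, (\ref{lin}) gives $\Rl(n\pi(1-\delta\epsilon))\ge n(r+\delta'\epsilon)$ with probability tending to one. It remains to find $J_n$ under which the event
\[
A=\{R/n\ge r+\delta'\epsilon\}
\]
has probability tending to zero.

(II) \emph{The constraint at $F_0$.} Realize $F_0$ with i.i.d.\ $H_i$ and $\xi_i=0$, and let $S=1-N_0/n$. Put $G(x)=(1-(1-\pi)/x)_+$ and $G(0)=0$. Since $V\ge R-nS$,
\[
\frac V{R\vee1}\ge G(R/n)-\frac{|S-(1-\pi)|}{1-\pi}.
\]
FDR control therefore implies $E_{F_0}G(R/n)\le\alpha+O(n^{-1/2})$. The function $G$ is non-decreasing with Lipschitz constant $1/(1-\pi)$, and $G(r)=\alpha$. Hence
\[
E_{F_0}(G(R/n)-\alpha)_+\le E_{F_0}(\alpha-G(R/n))_++O(n^{-1/2})=O(\rho_n+n^{-1/2}).
\]
On $[r,1]$ the slope of $G$ is at least $1-\pi$. Markov's inequality gives
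\begin{equation}\label{P0}
P_{F_0}(A)=O\big((\rho_n+n^{-1/2})/\epsilon\big).
\end{equation}
This is $O(\sqrt b)$ in cases (i) and (ii), and $o(1)$ in case (iii).

(III) \emph{Change of measure.} In cases (i) and (iii) take $M=\lfloor1/(2b)\rfloor$ disjoint intervals $I_1,\ldots,I_M\subset[1/4,3/4]$ of length $b$. In case (ii) take $M=1$ and $I_1=(1-b,1]$. Write $P_j$ for the law of the sample under $F_{I_j}$ and $P_0$ for its law under $F_0$. With $Z=1-\pi\epsilon b\int\psi$, the likelihood ratio is
\[
Q_j=Z^{-n}\prod_{i=1}^n(1-\epsilon\psi_{I_j}(p_i)).
\]
The function $D_j=(1-\epsilon\psi_{I_j})/Z-1$ is uniformly $O(\epsilon)$. It satisfies $\int D_j\,dF_0=0$ and $\int D_j^2\,dF_0\sim\pi b\epsilon^2\int\psi^2$. By Taylor expansion and (\ref{dip}), under $P_j$ the variable $\log Q_j$ has mean $(c/2+o(1))\log(1/b)$ and variance $O(\log(1/b))$. Choose $c'>c$ which still satisfies the assumed bound on $c$, and put $B=b^{-c'/2}$. Then $P_j(Q_j>B)\to0$, uniformly in $j$.

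Under $P_0$ the variables $Q_j\wedge B$ have non-positive covariances. Indeed, given the counts $R(I_j)$, they are independent with conditional means $\varphi(R(I_j))$. The function $\varphi$ is non-increasing, because a further point in $I_j$ multiplies $Q_j$ by a factor of at most one. For $l\ne j$ the conditional law of $R(I_l)$ given $R(I_j)$ is binomial and stochastically decreasing in $R(I_j)$. So $E_0(\varphi(R(I_l))\mid R(I_j))$ is non-decreasing in $R(I_j)$, and its covariance with $\varphi(R(I_j))$ is at most zero.

Consequently $\bar Q=M^{-1}\sum_j(Q_j\wedge B)$ has mean at most $1$ and variance at most $E_0(Q_1\wedge B)^2/M\le B/M$. By the Cauchy--Schwarz inequality,
\[
\frac1M\sum_jP_j(A)\le o(1)+E_0(1_A\bar Q)\le o(1)+P_0(A)+\sqrt{P_0(A)B/M}.
\]
By (\ref{P0}), $P_0(A)B/M$ is $O(b^{(3-c')/2})$, $O(b^{(1-c')/2})$ and $o(b^{(2-c')/2})$ in cases (i), (ii) and (iii), respectively. Each of these tends to zero. Let $J_n$ be an interval $I_j$ which minimizes $P_j(A)$. \hfill$\square$

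\bigskip
{\sc Proof of Corollary \ref{cor:rate}.}
For $0<L'\le L$ and $0<c\le\kappa$ put
\[
\omega_n=\Big(\frac c\kappa\cdot\frac{\theta\pi(s+1)\log n}{s^2L'^2n}\Big)^{1/(2s+1)},\qquad \epsilon_n=L'\omega_n^s/\pi.
\]
In the interior case take $\kappa=3$, $\psi(t)=1-|2t-1|^s$ and $b_n=2\omega_n$. In the boundary case take $\kappa=1$, $\psi(t)=1-(1-t)^s$ and $b_n=\omega_n$. In both cases $\int\psi^2=2s^2/((s+1)(2s+1))$, so (\ref{dip}) holds, and
\[
\pi\epsilon_n=(L'/L)^{1/(2s+1)}(c/\kappa)^{s/(2s+1)}\,C\eta_n.
\]

(a) Take $L'=L$, $c=\kappa$ and $\pi_n=\bar\pi_n+C\eta_n$. Let $J_n$ be centred at $t_n$ in the interior case and end at $1$ in the boundary case. On $J_n$ we have $f_n\le\pi_n-C\eta_n\psi_{J_n}$. Apply Theorem \ref{thm:upper}(c) with $C\eta_n/\pi_n\sim\epsilon_n$ in place of $\epsilon_n$.

(b) Take $L'<L$ and $c<\kappa$. Let $F_n=F_{J_n}$ be given by Theorem \ref{thm:lower}, and let $t_n$ be the point at which $\psi_{J_n}=1$. Then $\bar\pi_n=\pi(1-\epsilon_n)/Z=\pi(1-\epsilon_n)+o(\epsilon_n)$. On $(0,1]$ the density is at most $\bar\pi_n+(L'/Z)|t-t_n|^s$, so $F_n$ is a sequence of the required type for large $n$. Moreover
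\[
\pi(1-\delta\epsilon_n)=\bar\pi_n+(1-\delta+o(1))\pi\epsilon_n.
\]
This eventually exceeds $\bar\pi_n+C'\eta_n$ if $L'$, $c$ and $\delta$ are close enough to $L$, $\kappa$ and $0$. Since $\Rl$ is non-increasing, (\ref{lower}) proves the claim. \hfill$\square$

\bigskip
{\sc Proof of Theorem \ref{thm:conv}.}
Clearly (ii) implies (i). Assume (i), and let $g=(g_i)_{i\le n}$ be as in (\ref{g}). Consider the Hilbert space of tuples $(\varphi_i)_{i\le n}$ in which $\varphi_i\in L^2([0,1]^n)$ does not depend on the $i$-th coordinate. The selection rules form a weakly compact convex subset of $L^2([0,1]^n)^n$. Its image $\mathcal C$ under the continuous linear map $w\mapsto(\int_0^1w_i(p^{i,u})\,du)_{i\le n}$ is therefore closed and convex.

Suppose that $g\notin\mathcal C$. Then some $\varphi$ satisfies
\[
\sum_i\int\varphi_ig_i\,dp>\sup_w\sum_i\int\varphi_iw_i\,dp=\int\max_i(\varphi_i)_+\,dp.
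\]
Since $g_i\ge0$, we may replace each $\varphi_i$ by its positive part. The right hand side is then positive, and after scaling $f=\max_i\varphi_i$ is a probability density. Let $p$ have density $f$. Given $p$, let the $H_i$ be independent with $P(H_i=0\mid p)=\varphi_i(p)/f(p)$. Then
\[
P(H_i=0,\ p\in A)=\int_A\varphi_i\,dp.
\]
As $\varphi_i$ does not depend on $p_i$, this distribution belongs to $\mathcal P$. By (\ref{g}) its FDR is $\alpha\sum_i\int\varphi_ig_i\,dp>\alpha$, a contradiction. Hence some selection rule $w$ satisfies
\begin{equation}\label{rep}
g_i(p)=\int_0^1w_i(p^{i,u})\,du\quad\text{almost everywhere},\qquad i=1,\ldots,n.
\end{equation}
Now (\ref{g}) and (\ref{loo}) give (ii).

Finally, let the test have the form (\ref{cap}) and satisfy (i). By (\ref{gcap}), each $g_i$ is the same symmetric function of $(p_j\vee\lambda)_{j\ne i}$. We may therefore average $w$ over all permutations, and over the positions in $[0,\lambda]$ of the coordinates which are at most $\lambda$, without affecting (\ref{rep}). The result is a $\lambda$-rule. By (\ref{gcap}) it generates the estimator $\max\{\hat n_0,\alpha R(\lambda)/\lambda\}$ almost everywhere on $\{R(\lambda)\ge1\}$. This estimator gives the same rejections as $\hat n_0$, because both tests reject all $p$-values in $[0,\lambda]$ if $\hat n_0\le\alpha R(\lambda)/\lambda$. The reverse implication is Theorem \ref{thm:sel}. \hfill$\square$

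\end{document}
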